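\documentclass[preprint,eqsecnum,nofootinbib,aps,amsmath,amssymb,tightenlines]{revtex4}

\def\d{{\rm d}}
\def\dv{{\rm div}\,}
\def\K{{\cal K}}
\def\Daw{{\cal D}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Multipole Moments of Stable Isolated Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometry of an isolated horizon is determined by an infinite sequence of
multipoles. We find which multipoles belong to black holes, that is, to stable
horizons, and show that finitely many of them then control the geometry. No
symmetry is assumed. The conformally defined multipoles of order at most $N$
fill a compact, strictly convex body with an explicit support function. Each
boundary point determines the horizon completely. At every point they give the
potentials of the geometry with root mean square error at most $2/(N+1)$, which
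is the optimal rate, and they control all distances on the horizon. For the
original axi-symmetric multipoles we characterize stability by linear matrix
inequalities and obtain the exact range of the spin and the mass quadrupole.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The multipole moments of a Newtonian body are not arbitrary numbers. Since the
density is positive, the mass and size of the body bound all its higher moments,
and a finite number of moments already gives a coarse picture of the mass
distribution. Much of the practical value of a multipole expansion rests on
these two facts. It is natural to ask for their analogs for black holes.

Source multipoles of black holes were introduced by Ashtekar, Engle, Pawlowski
and Van Den Broeck \cite{aepv}. They proved that the area and two infinite
sequences of numbers characterize a non-extremal, axi-symmetric isolated horizon
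up to diffeomorphisms. They also listed the constraints on these sequences, one
of which is a positivity condition that is hard to test. Versions for dynamical
horizons followed \cite{dyn}. Ashtekar, Khera, Kolanowski and Lewandowski
\cite{akkl} then removed the symmetry assumption, using the round metrics
conformal to the horizon metric. Their multipoles again characterize the
geometry, and have recently been implemented numerically \cite{bhk}. In that
framework every rapidly decreasing sequence with the correct monopoles occurs,
and no finite part of the sequence controls the geometry.

However, an isolated horizon need not bound a trapped region. What distinguishes
the horizon of a black hole is its \emph{stability} \cite{hayward,ams,mars}. Some
consequences of stability for the multipoles are known. The extremality bound of
Booth and Fairhurst \cite{bf} restricts the rotational multipoles. In
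axi-symmetry, the area bounds the angular momentum \cite{aj}, and Reiris and
Gabach Clement \cite{rg} have estimated the shape in terms of these two
quantities. In the other direction, Pook-Kolb et al.\ \cite{pk} state a smallness
condition on multipoles that is sufficient, but not necessary, for stability. To
our knowledge the set of multipoles of stable horizons has not been determined,
even at quadrupole order.

In this paper we determine this set, and strengthen the existence and uniqueness
theorems of \cite{aepv,akkl} for stable horizons to statements about
\emph{finitely many} multipoles. Without any symmetry, we decide for each $N$
which values of the multipoles of order at most $N$ occur, and when they fix the
geometry exactly. We also estimate how well they fix it in all other cases. The
answer to the first two questions has the form that Carath\'eodory \cite{cara}
found for Fourier coefficients of positive measures, although here the curvature
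need not be positive. For the multipoles of \cite{aepv} we give a necessary and
sufficient criterion on the full sequence, and the exact range of the pair formed
by the spin and the mass quadrupole.

Section \ref{s2} collects the facts we need about horizons and their multipoles.
Section \ref{s3} contains the results, and section \ref{s4} discusses their
scope. Two technical arguments are placed in the appendices. Fields are smooth
unless we say otherwise.

\section{Preliminaries}
\label{s2}

\subsection{Stable isolated horizons}
\label{s2.1}

Let $\Delta\cong{\mathbb S}^2\times{\mathbb R}$ be a non-extremal vacuum isolated
horizon, with future directed null normal $\ell$ and surface gravity $\kappa>0$.
A cross-section carries a metric $q$, of area $4\pi R^2$ and Gauss curvature $K$,
and a rotation 1-form $\omega$. We use three facts from \cite{abl} and
\cite[section III and Appendix A]{aepv}:\\
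i) the pair $(q,\omega)$ can be specified freely, and determines the horizon
geometry up to diffeomorphisms;\\
ii) a change of cross-section leaves $q$ unchanged and adds to $\omega$ an exact
form, which can be chosen at will;\\
iii) the expansion of the inward null normal $n$, with $\ell\cdot n=-1$, is given
by
\be \label{theta} \kappa\,\theta_{(n)} = {\rm div}_q\,\omega+|\omega|_q^2-K . \ee

The horizon is called \emph{stable} if some cross-section has $\theta_{(n)}\le0$,
and \emph{strictly stable} if some cross-section has $\theta_{(n)}<0$. In the
second case there are trapped surfaces just inside $\Delta$. These notions agree
with the stability of marginally trapped surfaces in the direction $-n$
\cite{ams,bf,mars}. Whenever a horizon is assumed to be stable, $\omega$ will
refer to a cross-section with $\theta_{(n)}\le 0$.

\subsection{Conformal structures and multipoles}
\label{s2.2}

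By a \emph{frame} we mean an orientation preserving conformal identification of a
cross-section with the unit sphere $({\mathbb S}^2,q^o)$. Two frames differ by a
M\"obius transformation. In a frame, the derivative $D$, the divergence, the Hodge
dual $\star$, norms and integrals of functions all refer to $q^o$. We write
$\langle\,\cdot\,\rangle$ for the average over the sphere, and $Y_{lm}$ for the
real orthonormal spherical harmonics.

There are unique functions $u,v,B$ of average zero such that
\be \label{pot} q=R^2\,\frac{e^{2u}}{\langle e^{2u}\rangle}\,q^o,
\qquad \omega=\d v+\star\,\d B . \ee
The curvature 2-form of $q$ is $\rho:=1-D^2u$ times the unit area element. The
multipoles of \cite{akkl} are
\be \label{def} I_{lm}=\frac12\oint\rho\,Y_{lm},\qquad
L_{lm}=-\frac12\oint Y_{lm}\,\d\omega , \ee
with $I_{00}=\sqrt\pi$ and $L_{00}=0$. The geometry is recovered from $R$ and
\be \label{U} U:=u+iB=\sum_{l\ge1}\sum_m\frac{2(I_{lm}+iL_{lm})}{l(l+1)}\,Y_{lm}. \ee
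We allow all frames. One can also restrict to \emph{balanced} frames, in which
$\oint e^{2u}Y_{1m}=0$; these are unique up to rotations \cite{akkl}. We comment on
this choice in section \ref{s3.2}.

The terms of (\ref{theta}) become conformally invariant when multiplied by the area
element. Hence $\theta_{(n)}\le0$ is equivalent to
\be \label{sigma} \sigma:=\rho-|\omega|^2-\dv\omega\ \ge\ 0 . \ee
Integration gives
\be \label{gb} \oint(\sigma+|\omega|^2)=4\pi . \ee
For given $R$, every pair $(\rho,\omega)$ with $\oint\rho=4\pi$ defines a framed
horizon. The multipoles are linear in this pair, and $\sigma$ is concave in it.
Therefore \emph{the multipoles of stable framed horizons form a convex set.} For
non-rotating horizons, convexity in the conformal factor was used by Mantoulidis
and Schoen \cite{ms}.

\section{Multipoles of stable horizons}
\label{s3}

This section has four parts. In the first we express stability as a family of
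inequalities linear in the multipoles. In the second we use them to find the range
of any finite number of multipoles, and in the third we reconstruct the geometry
from such finite data. In the fourth we turn to the axi-symmetric multipoles of
\cite{aepv}.

\subsection{A criterion for stability}
\label{s3.1}

For functions $p>0$ and $b$ on the sphere, set
\be \label{E} E(p,b):=\oint p\rho+\oint b\,\d\omega
+\oint\frac{|Dp|^2+|Db|^2}{4p},\qquad
\omega_{p,b}:=\frac{\d p+\star\,\d b}{2p}. \ee
Note that $E$ does not depend on the cross-section. On every cross-section,
\be \label{id} E(p,b)=\oint p\,\big(\sigma+|\omega-\omega_{p,b}|^2\big). \ee
To check this, expand the square and use $\oint p\,\dv\omega=-\oint\omega\cdot\d p$
and $\oint\omega\cdot\star\,\d b=-\oint b\,\d\omega$. The cross term in
$p\,|\omega_{p,b}|^2$ is proportional to the exact form $\d\ln p\wedge\d b$ and
integrates to zero. Completing the square in this way goes back to Galloway and
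Schoen \cite{gs}. The next statement is a version of the Donsker--Varadhan formula
for the principal eigenvalue \cite{dvar,ams}.

\emph{A framed horizon is stable if and only if $E(p,b)\ge0$ for all $p>0$ and all
$b$.}

Necessity follows from (\ref{id}). For the converse, recall that an operator
$-D^2+X\cdot D+V$ with real coefficients has exactly one eigenvalue with a positive
eigenfunction, and that its adjoint has a positive eigenfunction with the same
eigenvalue \cite{ams}. Start with any cross-section and let $\psi>0$ satisfy
$(-D^2-2\omega\cdot D+\sigma)\psi=\mu\psi$. On the cross-section with
$\omega'=\omega+\d\ln\psi$ one finds $\sigma'=\mu$. Next, $-D^2-2\omega'\cdot D$
annihilates constants, so there is a $p>0$ with $\dv(2p\,\omega'-\d p)=0$. Thus
$\omega'=\omega_{p,b}$ for some $b$. Now (\ref{id}) gives $E(p,b)=\mu\oint p$, whence
$\sigma'=\mu\ge0$.

\subsection{The range of the multipoles}
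\label{s3.2}

Fix $R$ and $N\ge1$. Let $\K_N\subset{\mathbb R}^{2N(N+2)}$ be the set of values
that $(I_{lm},L_{lm})_{1\le l\le N}$ takes on stable framed horizons. For
$a=\sum a_{lm}Y_{lm}$ and $b=\sum b_{lm}Y_{lm}$, with sums over $1\le l\le N$, define
\be \label{h} h(a,b):=\inf_{\lambda>\max a}\left[\,2\pi\lambda
+\frac18\oint\frac{|Da|^2+|Db|^2}{\lambda-a}\,\right]. \ee
Our main result is the following.

\emph{i) A point belongs to $\K_N$ if and only if, for all such $a$ and $b$,}
\be \label{main} \sum_{l,m}\,(a_{lm}I_{lm}+b_{lm}L_{lm})\ \le\ h(a,b). \ee
\emph{The set $\K_N$ is a compact, strictly convex body, with the origin in its
interior and with support function $h$.}

\emph{ii) Each boundary point of $\K_N$ comes from exactly one stable framed horizon
geometry of radius $R$. It is analytic and not strictly stable. If $(a,b)\ne0$ gives
equality in (\ref{main}) at that point, the geometry is}
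\be \label{ext} \omega=\frac{\star\,\d b-\d a}{2(\lambda-a)},\qquad
\rho=|\omega|^2+\dv\omega, \ee
\emph{where $\lambda>\max a$ is the unique solution of}
\be \label{lam} \oint\frac{|Da|^2+|Db|^2}{(\lambda-a)^2}=16\pi . \ee

\emph{iii) Each interior point comes from an infinite dimensional family of strictly
stable horizons.}

\emph{iv) A framed horizon is stable if and only if its multipoles lie in $\K_N$ for
every $N$.}

Let us first solve (\ref{lam}) for $(a,b)\neq0$. The left side decreases strictly to
zero as $\lambda\to\infty$, so it suffices to show that it diverges as
$\lambda\downarrow\max a$. This is clear if $a=0$. Otherwise $a$ is not constant.
Suppose that the left side stays bounded. Then $\chi=-\ln(\lambda-a)$ has bounded
Dirichlet integral. It is also bounded on an open set away from the maxima of $a$, so
the Poincar\'e inequality bounds its average. Onofri's inequality \cite{onofri},
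\be \label{onofri} \ln\langle e^\chi\rangle\le\langle\chi\rangle
+\frac1{16\pi}\oint|D\chi|^2 , \ee
then bounds $\oint(\lambda-a)^{-1}$. This is impossible, because $\max a-a$ vanishes at
least quadratically at a maximum. Thus (\ref{lam}) has a unique solution. The bracket
in (\ref{h}) is convex in $\lambda$, and (\ref{lam}) says that its derivative vanishes.
So this solution attains the infimum.

With this $\lambda$ and $p=\lambda-a$, Eq.\ (\ref{id}) becomes
\be \label{deficit} h(a,b)-\sum_{l,m}(a_{lm}I_{lm}+b_{lm}L_{lm})
=\frac12\oint p\,\big(\sigma+|\omega-\omega_{p,b}|^2\big). \ee
This proves (\ref{main}) on stable horizons. It also shows that equality holds exactly
when $\sigma=0$ and $\omega=\omega_{p,b}$, which is (\ref{ext}). The pair (\ref{ext})
does define a horizon. Indeed, $\d(1/p)\wedge\d b$ is exact, so (\ref{lam}) gives
$\oint|\omega_{p,b}|^2=4\pi$, and hence $\oint\rho=4\pi$. The pair is analytic, and so
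is the solution $u$ of $D^2u=1-\rho$. Thus $h$ is the support function of the convex
set $\K_N$. Consequently the closure $\bar\K_N$ is compact and is the set defined by
(\ref{main}).

On a strictly stable horizon we may add to $u$ and $B$ any functions that are small in
$C^2$ and still have $\sigma>0$. Hence such a horizon gives an interior point of
$\K_N$. This applies to the origin, which comes from the Schwarzschild horizon,
$\rho=1$, $\omega=0$.

Now take a boundary point of $\bar\K_N$, and a pair $(a,b)\ne0$ for which it gives
equality in (\ref{main}). Choose stable horizons whose multipoles converge to this
point. By (\ref{deficit}), $\sigma\to0$ in $L^1$ and $\omega\to\omega_{p,b}$ in $L^2$.
Therefore $\rho=\sigma+|\omega|^2+\dv\omega$ and $\d\omega$ converge, as distributions,
to their values on (\ref{ext}). The given point is thus the multipole vector of
(\ref{ext}). It follows that $\K_N$ contains the boundary of $\bar\K_N$, and so equals
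$\bar\K_N$ by convexity. It also follows that each supporting hyperplane meets $\K_N$
in a single point. Together with the equality case of (\ref{deficit}), this proves i)
and ii).

An interior point is a convex combination of the origin, with positive weight, and a
boundary point. The same combination of the pairs $(\rho,\omega)$ has $\sigma>0$, by
concavity. We may then vary the multipoles with $l>N$, which proves iii). Finally,
(\ref{main}) for all $N$ says that $E(p,b)\ge0$ whenever $p>0$ and $b$ are finite sums
of harmonics. These are dense in $C^1$, so iv) follows from section \ref{s3.1}.

Let us note some consequences.
\begin{itemize}
\item Setting $a=0$ gives $h=\sqrt\pi\,\|Db\|_{2}$. So the rotational multipoles alone
fill exactly the ellipsoid $\sum L_{lm}^2/l(l+1)\le\pi$. The inequality itself follows
from (\ref{gb}), and is the bound of \cite{bf}.

\item Replacing $a$ in the denominator of (\ref{h}) by its extreme values gives
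\be 2\pi\min a\ \le\ h(a,b)-\sqrt\pi\,\big(\|Da\|_2^2+\|Db\|_2^2\big)^{1/2}
\ \le\ 2\pi\max a . \ee
A normalized harmonic of degree $l$ is bounded by $\sqrt{(2l+1)/4\pi}$. Hence every
stable horizon satisfies
\be \Big[\sum_m(I_{lm}^2+L_{lm}^2)\Big]^{1/2}\le\sqrt{\pi l(l+1)}+\sqrt{\pi(2l+1)} , \ee
and the maximum of each single $I_{lm}$ is at least
$\sqrt{\pi l(l+1)}-\sqrt{\pi(2l+1)}$. The sharp growth rate is therefore $\sqrt\pi\,l$.

\item The proof realizes every point of $\K_N$ by analytic data. Kr\"oncke and Petersen
\cite{kp}, extending work of Moncrief, showed that every analytic Riemannian 3-manifold
with a Killing field of constant non-zero length is the data of a non-degenerate Killing
horizon in a vacuum space-time. Apply this to $q+(\kappa\,\d t+\omega)^2$ and
$\partial_t$. We conclude that $\K_N$ does not shrink if $\Delta$ is required to be a
Killing horizon with a vacuum neighborhood.
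\end{itemize}

\textsl{Remark:} The inequalities (\ref{main}) hold in every frame, in particular in
balanced ones. Consider the multipoles with the parity of the Kerr horizon, namely
$I_{lm}$ with $l$ even and $L_{lm}$ with $l$ odd. Averaging $(\rho,\omega)$ with its
antipodal image preserves stability and preserves these multipoles. It makes $u$ even,
so the frame becomes balanced. Hence their range in balanced frames is exactly the
corresponding projection of $\K_N$. For the other multipoles we do not claim that the
bounds are attained in balanced frames.

\subsection{Reconstruction from finitely many multipoles}
\label{s3.3}

On the boundary of $\K_N$, finitely many multipoles fix the geometry. We now show that
they fix it approximately throughout $\K_N$.

\subsubsection{Potentials}

\emph{Let $U_N$ be the part of the sum (\ref{U}) with $l\le N$. On every stable framed
horizon,}
\be \label{tail} \big\langle|U-U_N|^2\big\rangle^{1/2}\le\frac2{N+1}. \ee
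\emph{No rule that uses only $R$ and the multipoles with $l\le N$ can guarantee an error
smaller than $[(N+1)(N+2)]^{-1/2}$.}

Set $\nu=\sigma+|\omega|^2$, so that $\nu\ge0$ and $\oint\nu=4\pi$. Since
$\rho=\nu+D^2v$, we have
\be \label{split} u=g-v,\qquad g(x)=\oint{\cal G}(x,\cdot)\,\nu,\qquad
{\cal G}(x,x')=\sum_{l\ge1}\sum_m\frac{Y_{lm}(x)Y_{lm}(x')}{l(l+1)} . \ee
For fixed $x'$, the part of ${\cal G}$ with $l>N$ has squared $L^2$ norm
\[ \sum_{l>N}\frac{2l+1}{4\pi\,l^2(l+1)^2}=\frac1{4\pi(N+1)^2}. \]
By Minkowski's inequality, the part of $g$ with $l>N$ has norm at most
$\sqrt{4\pi}/(N+1)$. The same bound holds for the part of $-v+iB$ with $l>N$, because
$\|Dv\|_2^2+\|DB\|_2^2=\|\omega\|_2^2\le4\pi$. Adding the two bounds gives (\ref{tail}).

For the second assertion let $v$ be the multiple of $Y_{N+1,0}$ with $\|Dv\|_2^2=4\pi$.
The two horizons with $\omega=\pm\d v$ and $\rho=|Dv|^2\pm D^2v$ are stable and have the
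same multipoles for $l\le N$. Their potentials $U$ differ by $2v$, and
$\langle v^2\rangle=1/[(N+1)(N+2)]$. Any rule therefore errs by at least
$\langle v^2\rangle^{1/2}$ on one of them.

\subsubsection{Distances}

An $L^2$ estimate on a conformal factor does not in general control lengths. On stable
horizons it does. Let $d$ and $d'$ denote the distance functions of $q$ and $q'$.

\emph{Fix a stable framed horizon with metric $q$, and a number $0<\tau<1/3$. There are
constants $\eta_0,C>0$ with the following property. If a second stable framed horizon
has the same area and $\eta:=\|u'-u\|_2\le\eta_0$, then}
\be \label{dist} \sup_{x,x'}\,|d'(x,x')-d(x,x')|\le C\eta^{\tau}. \ee
\emph{In particular, for large $N$, every stable framed horizon with the same area and
the same $I_{lm}$ for $l\le N$ has a distance function within $O(N^{-\tau})$ of $d$.}

The estimate (\ref{dist}) is proved in Appendix \ref{a1}. The last assertion follows
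because (\ref{tail}) gives $\eta\le4\sqrt{4\pi}/(N+1)$. Errors in the low multipoles can
be included in $\eta$ through (\ref{U}).

Stability cannot be dropped. Adding $tY_{l0}$ to $u$, with even $l>N$, changes neither
the area nor the multipoles of order at most $N$. But as $t\to\infty$ the area
concentrates at the poles, and the length of the equator tends to zero.

\textsl{Remark:} Reshetnyak's theorem also deduces convergence of distances from weak
convergence of curvature, but it assumes a bound on the integral of $|K|$ \cite{resh}.
Stable horizons obey no such bound \cite{ms}. For metrics with $-D_q^2+K\ge0$, Xu
\cite{xu} proved precompactness theorems, and convergence of distances to those of the
round sphere in an almost rigid situation. The estimate (\ref{dist}) has a rate, and
holds around every stable horizon.

\subsection{Type II horizons}
\label{s3.4}

The multipoles of \cite{aepv} use a round metric with the same area element as $q$, and
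differ from (\ref{def}). On an axi-symmetric (type II) horizon,
\be q=R^2\big(f^{-1}\d\zeta^2+f\,\d\phi^2\big),\qquad f(\pm1)=0,\qquad f'(\pm1)=\mp2, \ee
with $f>0$ on $(-1,1)$ and $R^2K=-f''/2$. By concavity, averaging $\omega$ over rotations
preserves $\theta_{(n)}\le0$. So we may take
$\omega=w\,\d\phi+(y/f)\,\d\zeta$, where $w(\zeta)$ and $y(\zeta)$ vanish at $\zeta=\pm1$.
In this sub-section $\sigma$ stands for
\be \label{sig2} \sigma=-\kappa R^2\theta_{(n)}=-\frac{f''}2-\frac{w^2+y^2}{f}-y' . \ee
It is concave in $(f,w,y)$. In terms of the horizon mass $M$ and the Legendre polynomials
$P_n$, the mass and angular momentum multipoles $M_n,J_n$ of \cite{aepv} are given by
\be \label{ij} i_n:=\frac{M_n}{MR^n}=-\frac14\int f''P_n,\qquad
j_n:=\frac{2GJ_n}{R^{n+1}}=\frac12\int w'P_n . \ee
Integrals without limits run over $-1\le\zeta\le1$.

\subsubsection{The full sequence}

Take rapidly decreasing sequences with $i_0=1$ and $i_1=j_0=0$. Inverting (\ref{ij}) gives
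unique smooth $f$ and $w$ with the boundary values above, but $f$ need not be positive.
Define
\be \label{Q} Q(\alpha,\gamma):=\int\Big[-\frac12f''\alpha^2+f(\alpha'^2+\gamma^2)
-2w\alpha\gamma\Big]. \ee
On polynomials $\alpha,\gamma$ of degree at most $k$, this is a quadratic form whose matrix
is affine in the multipoles of order at most $2k+2$.

\emph{The sequences $i_n,j_n$ are the multipoles of a stable type II horizon if and only if
these matrices are positive semi-definite for all $k$. No separate positivity condition on
$f$ is needed.}

On any type II horizon an integration by parts gives
\be \label{Qid} Q(\alpha,\gamma)=\int\Big[\sigma\alpha^2
+\frac{(y\alpha-f\alpha')^2+(w\alpha-f\gamma)^2}{f}\Big]. \ee
This proves necessity, which is a form of the stability inequality used in \cite{aj,rg}.

Conversely, suppose $Q\ge0$ on polynomials, and hence for all Lipschitz $\alpha,\gamma$.
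Setting $\alpha=0$ gives $f\ge0$. Suppose $f(\zeta_0)=0$ at an interior point, so that also
$f'(\zeta_0)=0$. Let $\alpha=(1+\zeta)^2$ up to $\zeta_0$, and let $\alpha$ then fall
linearly to zero over an interval of length $\epsilon$. That interval contributes
$O(\epsilon)$ to $Q(\alpha,0)$. Integrating by parts, the rest contributes
$-2\int_{-1}^{\zeta_0}f\,(1+\zeta)^2<0$. This is a contradiction, so $f>0$ and $f,w$ define
a type II horizon.

Now take $\gamma=w\alpha/f$. Then $Q\ge0$ says that the operator $-D^2-f''/2-w^2/f$, with
$D^2$ the Laplacian of $q/R^2$, is non-negative on axi-symmetric functions. Its lowest
eigenfunction $\alpha$ is positive and unique up to scale, hence axi-symmetric. With
$y=f\alpha'/\alpha$, the function (\ref{sig2}) equals the lowest eigenvalue. The horizon is
therefore stable.

\subsubsection{Spin and mass quadrupole}

For real $c$, let $A(t)$ and $\xi(t)$ solve
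\be \label{ode} A''=\frac cA+\frac1{A^3},\qquad
\xi''+\Big(\frac c{A^2}+\frac3{A^4}\Big)\xi=0, \ee
with $A=\xi=1$ and $A'=\xi'=0$ at $t=0$. Appendix \ref{a2} shows that $A$ stays positive,
that $\xi$ has a first positive zero $T=T(c)$ depending continuously on $c$, and that
$cT\to\pm\infty$ as $c\to\pm\infty$. Also let $\Daw(s)=e^{-s^2}\int_0^se^{t^2}\d t$ be
Dawson's integral. It increases from $s=0$ to its maximum $\Daw_*=\Daw(s_*)=0.541044\ldots$
\cite{as}.

\emph{A pair $(j_1,i_2)$ occurs on a stable type II horizon if and only if $i_2<1$ and}
\be \label{region} \frac23\,cT^2(1-i_2)+2T\,|j_1|\ \le\ A(T)^2
\qquad\hbox{\emph{for all real }}c . \ee
\emph{In particular, with $J=J_1$,}
\be \label{quad} 1-\frac3{4\Daw_*^2}\ \le\ \frac{M_2}{MR^2}\ \le\
1-\frac32\Big(\frac{2GJ}{R^2}\Big)^2 . \ee
\emph{The lower bound, $-1.562\ldots$, is attained with $J=0$. The upper bound is attained
with $2G|J|/R^2=2\sqrt2/\pi$.}

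Set $F=\int f$ and $W=\int w$. By (\ref{ij}), $F=\frac43(1-i_2)$ and $W=-2j_1$. The set
$\Omega$ of pairs $(F,W)$ from stable horizons is convex, lies in $F>0$, and is invariant
under $W\to-W$. For an even function $\alpha>0$ and a constant $\beta$, Eq.\ (\ref{Q}) gives
\be \label{Q2} Q(\alpha,\beta/\alpha)=2\alpha(1)^2
-\int f\Big(\alpha\alpha''-\frac{\beta^2}{\alpha^2}\Big)-2\beta W . \ee
The two squares in (\ref{Qid}) vanish when $y=f\alpha'/\alpha$ and $w=\beta f/\alpha^2$. For
this choice, (\ref{sig2}) reads
\be \label{sig3} -2\alpha\sigma=(f\alpha)''
+\Big(\frac{\alpha''}\alpha+\frac{2\beta^2}{\alpha^4}\Big)f\alpha . \ee

First take $\alpha=A(T\zeta)$ and $\beta=\pm T$. Then (\ref{Q2}) gives
$cT^2F\pm2TW\le2A(T)^2$, which is (\ref{region}). Let $f$ be the multiple of
$\xi(T\zeta)/\alpha$ with $f'(1)=-2$. It is even, positive on $(-1,1)$ and zero at the
ends, and (\ref{sig3}) gives $\sigma=0$. So for each $c$ we have a stable horizon on which
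(\ref{region}) is an equality.

Next take $\beta=0$, and define $\alpha(\zeta)$ parametrically by
\be \alpha=\frac{e^{s^2-s_*^2}}{\sqrt2\,\Daw_*},\qquad \zeta=\sqrt2\,\alpha\,\Daw(s),
\qquad |s|\le s_* . \ee
Since $\d\Daw/\d s=1-2s\Daw$, we have $\d\zeta/\d s=\sqrt2\,\alpha$, $\alpha'=\sqrt2\,s$ and
$\alpha\alpha''=1$. With $F_*:=\Daw_*^{-2}$, Eqs.\ (\ref{Qid}) and (\ref{Q2}) give
\be \label{daw} F_*-F\ \ge\ \int\frac{\alpha^2w^2}f\ \ge\ (\min\alpha)^2\,\frac{W^2}F . \ee
The function $f=F_*(1-2s\Daw)=F_*(\alpha-\zeta\alpha')/\alpha$ is positive inside the
interval, has the required boundary values, and gives $\sigma=0$ in (\ref{sig3}). So
$F=F_*$ is attained, with $w=0$. This is the lower bound in (\ref{quad}).

With $\alpha=1$ and arbitrary $\beta$, Eq.\ (\ref{Q2}) gives $W^2\le2F$. This is the upper
bound in (\ref{quad}). It is attained by the horizon with $c=-1$, for which
$f=(4/\pi)\cos(\pi\zeta/2)$ and $w=\pm\pi f/\sqrt8$.

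It remains to show that (\ref{region}) is sufficient. We have found supporting lines of the
bounded convex set $\Omega$ with the normals $(cT,\pm2)$. These are all directions except
$(\pm1,0)$, so (\ref{region}) defines the closure $\bar\Omega$. The infimum of $F$ on
$\Omega$ is zero, since $w=y=0$ with any concave $f$ gives a stable horizon. The horizons
with $\beta=T$ trace a continuous curve on the upper boundary of $\bar\Omega$. As
$c\to\pm\infty$ the normals tend to the directions $(\pm1,0)$, so along this curve $F$ tends
to $F_*$ and to $0$ respectively. The curve therefore covers the whole upper boundary over
$0<F<F_*$. By symmetry and convexity, $\Omega$ contains all points of $\bar\Omega$ in this
strip. By (\ref{daw}), the only point of $\bar\Omega$ with $F=F_*$ has $W=0$, and it is
attained. Thus $\Omega=\bar\Omega\cap\{F>0\}$, as claimed.

\textsl{Remark:} For $c=0$ one has $A=\sqrt{1+t^2}$ and $T=1$. Then (\ref{region}) is the
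area--angular momentum inequality $|j_1|\le1$ of \cite{aj}, and equality holds for the
extremal Kerr function $f=2(1-\zeta^2)/(1+\zeta^2)$. That inequality is thus one member of a
family which describes the whole region. For comparison with (\ref{quad}), the bound of
\cite{rg} on the longest axial orbit is $f\le4$ in our notation, and gives $i_2\ge-5$.

\section{Discussion}
\label{s4}

For black holes, stability plays the role that positivity of the density plays for a
Newtonian body. It confines the multipoles of each order to a compact convex body, makes the
boundary points of that body rigid, and allows the series to be truncated with an error known
in advance. The theorems of \cite{aepv,akkl} need the whole sequence. Here a finite part
suffices, exactly on the boundary of $\K_N$ and approximately in its interior.

The estimates used only the existence of a gauge in which
$K\ge|\omega|_q^2+{\rm div}_q\,\omega$. By the formula for the stability operator \cite{ams},
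this holds on every stable marginally outer trapped sphere in a space-time obeying the
dominant energy condition. There $\omega$ is the connection on the normal bundle, and the
exact forms arise from boosts of the null normals. Hence our bounds and reconstruction
estimates apply also to stable apparent horizons in dynamical space-times with matter. In a
numerical simulation, (\ref{tail}) bounds the error made by discarding high multipoles, and a
violation of (\ref{main}) by finitely many multipoles proves that the surface is unstable.

Three questions remain. We have not found the exact range of all multipoles of finite order
after imposing the balancing condition, which is non-linear. For the multipoles of
\cite{aepv}, our criterion covers the full sequence, but we have computed the finite order
range only for $(J_1,M_2)$. Finally, while the rate in (\ref{tail}) is optimal, we do not
claim this for the exponent in (\ref{dist}).

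\appendix

\section{The estimate on distances}
\label{a1}

We prove (\ref{dist}). We may assume $\eta>0$. Fix a small $\epsilon>0$. Constants may depend
on $q$ and $\epsilon$ but not on $q'$, and $\eta_0$ is decreased finitely many times. Write
$u'=g-v$ as in (\ref{split}), where $\nu$ now belongs to the primed horizon. Let $d_o$ be the
round distance. The function ${\cal G}-\frac1{2\pi}\ln(\pi/d_o)$ is bounded, and
$|D{\cal G}|\le C/d_o$. Since $\oint\nu=4\pi$ and $\|Dv\|_2^2\le4\pi$, it follows that $u'$ is
bounded in every $L^k$ with $k<\infty$, and $Du'$ in every $L^k$ with $k<2$.

\emph{Exponential integrability.} Fix $k<\infty$. For any smooth $\chi\ge0$,
\[ \oint\chi\,\nu=\oint\chi\rho'+\oint D\chi\cdot Dv
\le\|\chi\|_1\max|\rho|+\eta\,\|D^2\chi\|_2+\sqrt{4\pi}\,\|D\chi\|_2 . \]
A point has zero capacity in two dimensions. So we can choose $\chi$ equal to $1$ on a small
disc, of radius $r_0$ say, with $\|\chi\|_1$ and $\|D\chi\|_2$ as small as we wish. Rotating
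$\chi$, and then choosing $\eta_0$ small, we arrange that every disc $V$ of radius $r_0$ has
$\nu$-mass $m\le2\pi/k$. We now use an argument of Brezis and Merle \cite{bm}. For $x$ in the
concentric disc of radius $r_0/2$,
\[ g(x)\le C+\frac1{2\pi}\int_V\nu\,\ln\frac\pi{d_o(x,\cdot)} . \]
If $m=0$, this bounds $g$. Otherwise Jensen's inequality gives
$e^{kg(x)}\le(C/m)\int_V\nu/d_o(x,\cdot)$. Integrating in $x$ and using a finite cover, we
bound $\oint e^{kg}$. Eq.\ (\ref{onofri}) bounds $\oint e^{-kv}$. Hence $e^{u'}$ is bounded in
$L^{k/2}$, where $k$ is as large as we like.

It follows that $|\langle e^{2u'}\rangle-\langle e^{2u}\rangle|\le C\eta$. Since the areas
agree, $q'=e^{2z}q$ with $\|z\|_2\le C\eta$. By interpolation,
$\|z\|_s\le C\eta^{1-\epsilon}$ for some $s>2$. H\"older's inequality and
$|e^z-1|\le|z|(1+e^z)$ now give
\be \label{small} \|e^z-1\|_2+\|D(z^2)\|_1\le C\eta^{1-\epsilon}. \ee

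\emph{Upper bound.} The function $\psi=d'(x,\cdot)$ satisfies $|\d\psi|_q\le e^z$ almost
everywhere. As $e^z$ is bounded in $L^k$ for large $k$, Morrey's inequality bounds the
H\"older norm of $\psi$ with exponent $1-\epsilon$. Let $\psi_r$ be the average of $\psi$ over
all rotations through angles at most $r$. Then
\[ |\psi_r-\psi|\le Cr^{1-\epsilon},\qquad
|\d\psi_r|_q\le1+Cr+Cr^{-1}\|e^z-1\|_2 . \]
Taking $r=\eta^{1/2}$ and using (\ref{small}), we obtain $d'\le d+C\eta^{1/2-\epsilon}$.

\emph{Lower bound.} Set $\delta=\eta^{1/3}$. By (\ref{small}), the coarea formula and Sard's
theorem, $z^2$ has a regular value $t\in(\delta^2/2,\delta^2)$ whose level set has total
$q$-length $\Lambda\le C\eta^{1/3-\epsilon}$. Each component of the level set is a short
closed curve, and bounds a closed disc of $q$-diameter at most twice its length. These discs
are nested or disjoint. The complement of their union is therefore connected, misses the level
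set, and contains at least half of the area. The set $\{z^2>t\}$ has area at most
$C\eta^2/\delta^2$. Hence $|z|\le\delta$ outside the discs.

The function $d(x,\cdot)$ maps the union of the discs to a set of measure at most $2\Lambda$.
So the part of any path from $x$ to $x'$ that lies outside the discs has $q$-length at least
$d(x,x')-2\Lambda$. Thus $d'\ge e^{-\delta}(d-2\Lambda)\ge d-C\eta^{1/3-\epsilon}$. Choosing
$\epsilon\le1/3-\tau$ completes the proof.

\section{The auxiliary differential equations}
\label{a2}

The first equation in (\ref{ode}) has the first integral $A'^2=1-A^{-2}+2c\ln A$. Hence $A$
exists for all $t$ and stays away from zero.

If $c\ge0$, then $A\ge1$, and the coefficient $c/A^2+3/A^4$ lies in $(0,c+3]$. So $\xi$ is
strictly concave while it is positive, and has a first zero $T$. By Sturm comparison,
$T\ge\pi/(2\sqrt{c+3})$. Thus $cT\to\infty$ as $c\to\infty$.

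If $c=-1$, then $A=1$ and $\xi=\cos(\sqrt2\,t)$. For other $c<0$, the first integral shows that
$A$ is periodic and not constant. Then $A'$ is a non-trivial solution of the equation for $\xi$
with infinitely many positive zeros, and Sturm's separation theorem provides a positive zero of
$\xi$. In all cases the first zero is simple, so $T$ is continuous in $c$.

Finally let $c\le-12$. As long as $A\ge1/2$ we have $A''\ge2c$, and hence $A\ge1+ct^2$. So
$A\ge1/2$ for $0\le t\le(2|c|)^{-1/2}$. On this interval $cA^2+3\le0$, whence $\xi\ge1$. Thus
$T\ge(2|c|)^{-1/2}$, and $cT\to-\infty$ as $c\to-\infty$.

\end{document}
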